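# The generalized Lloyd model at weak disorder: Exact conductance distribution of one-dimensional wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the full distribution of the conductance $G$ of one-dimensional tight-binding wires whose on-site energies have a power-law tail of exponent $\alpha\in(0,2)$. For weak disorder and generic energy, we prove that this distribution approaches an explicit function of $\alpha$ and $\langle-\ln G\rangle$, whatever the shape or asymmetry of the disorder. The convergence is uniform over all lengths above any fixed fraction of the localization length. The limit has a peak at $G=1$ below a unique critical value of $\langle-\ln G\rangle$. Its tail is not a pure power: $P(\ln G)\propto G^{\alpha/2}|\ln G|^{-3/4}\exp(C\sqrt{|\ln G|})$, with explicit constants. At commensurate energies, including the band center, we construct the other limit laws that occur and determine their tails to the same exponential order.

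## I. Introduction and model

Disorder with power-law statistics can now be built into optical materials [1] and microwave guides [2]. Its oldest lattice model is that of Lloyd [3], in which the on-site energies are Cauchy variables. We consider the one-dimensional (1D) generalization studied by Méndez-Bermúdez, Martínez-Mendoza, Gopar, and Varga [4],

$$H=\sum_{n=1}^{L}\epsilon_n|n\rangle\langle n|-\sum_{n\in\mathbb Z}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big).\tag{1}$$

The sites outside $1,\dots,L$ form two ideal leads. We write $\epsilon_n=wX_n$, where $w>0$ is the disorder strength. The $X_n$ are independent copies of a variable $X$ such that, as $z\to\infty$,

$$\mathrm{Prob}(|X|>z)=z^{-\alpha}\mathcal L(z),\qquad \frac{\mathrm{Prob}(X>z)}{\mathrm{Prob}(|X|>z)}\to q\in[0,1].\tag{2}$$

Here $0<\alpha<2$ and $\mathcal L$ is slowly varying. We do not assume that $X$ is symmetric or centered, or that it has a density. Lloyd's model has $\alpha=1$ and $q=1/2$.

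For weak disorder of finite variance, the conductance distribution $P(G)$ depends only on $\langle-\ln G\rangle=2L/\xi$, where $\xi$ is the localization length [5]. It is known in closed form because the transfer matrix diffuses on the hyperbolic plane [6], and such diffusion limits have been proved for lattice models [7]. For weak scatterers with Lévy-distributed spacings, $P(G)$ is a mixture of these finite-variance laws [8].

Less is known for the on-site disorder (2). For Lloyd's model, the growth rate of the variance of $\ln G$ was found in Ref. [9]. Titov and Schomerus [10] treated higher cumulants, discovered anomalies at all commensurate energies, and predicted a power-law tail. Bienaimé and Texier [11] obtained the localization length of a continuum model perturbatively.

The simulations of Ref. [4], performed at the band center, indicated three properties. The distribution $P(G)$ is fixed by $\alpha$ and $\langle-\ln G\rangle$, it can be bimodal, and $P(\ln G)\propto G^\beta$ at small $G$ with a length-dependent $\beta\le\alpha/2$.

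The closest later work is that of Texier [12]. He computed the generalized Lyapunov exponent of a continuum model with symmetric power-law disorder by perturbation theory at high energy, and inferred $P(G)\sim G^{-1+\alpha/2}$ from its pole. Comtet, Texier, and Tourigny [13] found an exact secular equation and the large-deviation function in the Cauchy case. These analytical results concern growth rates as $L\to\infty$. To our knowledge, $P(G)$ at finite $L/\xi$ has not been obtained for any $\alpha<2$, and its universality has not been proved.

In the next section we establish that (i) at weak disorder and generic energy, $P(G)$ is an explicit function of $\alpha$ and $\langle-\ln G\rangle$; (ii) its peak at $G=1$ disappears at a unique critical length; (iii) the tail exponent is exactly $\alpha/2$, but the power is multiplied by an unbounded factor that lowers the apparent exponent; and (iv) commensurate energies have limit laws of their own.

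## II. Results and discussion

We begin with the scattering problem. Fix an energy $E=-2\cos k$ with $0<k<\pi$. On the sites $j=n,n+1$ write the wave function as $A_ne^{ikj}+B_ne^{-ikj}$. The Schrödinger equation gives

$$\binom{A_n}{B_n}=[1+v_nJ(2kn)]\binom{A_{n-1}}{B_{n-1}},\qquad J(\theta)=-i\binom{1}{-e^{i\theta}}\,(1,\;e^{-i\theta}),\tag{3}$$

with $v_n=\epsilon_n/(2\sin k)$. The product $M$ of these $L$ matrices lies in $SU(1,1)$, and $G=|M_{11}|^{-2}$. Throughout we use

$$a=\alpha/2,\qquad x=2/G-1,\qquad y=-\ln G .$$

We write $\langle Z;\mathcal E\rangle$ for the mean of $Z$ times the indicator of the event $\mathcal E$. Define a length and a truncated mean by

$$\ell=\frac{\sin\pi a}{\pi\,\mathrm{Prob}(|\epsilon|>2\sin k)},\qquad \bar\epsilon=\langle\epsilon;|\epsilon|\le2\sin k\rangle .\tag{4}$$

As $w\to0$, we have $\ell\to\infty$ and $\bar\epsilon\to0$. We distinguish two types of limit:

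- The limit is *generic* if $k/\pi$ is irrational or $\ell|\bar\epsilon|\to\infty$.
- It is *resonant* if $k=\pi p/m$ in lowest terms and $\ell\bar\epsilon/(2\sin k)$ tends to a finite number $b$.

Every sequence $w\to0$ has a subsequence of one of these types.

In the generic case we absorb $\bar\epsilon$ into the energy. Define $\kappa$ by $E-\bar\epsilon=-2\cos\kappa$, and use (3) with $\kappa$ in place of $k$ and $v_n=(\epsilon_n-\bar\epsilon)/(2\sin\kappa)$. Up to diagonal phase matrices, this conjugates $M$ by a deterministic matrix $1+o(1)$ that does not depend on $L$. Since $4/G=2+\mathrm{tr}\,M^\dagger M$, it changes $\ln G$ by $o(1)$ uniformly in the sample and in $L$. This affects none of the limits below. Because $|\kappa-k|\sim|\bar\epsilon|/(2\sin k)$, a generic limit satisfies

$$\ell\,|1-e^{2ij\kappa}|\to\infty\quad\text{for every integer }j\neq0.\tag{5}$$

In the resonant case we make no shift and set $\kappa=k$.

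In both cases, Eq. (2) implies that $\ell$ times the law of $v$ converges, away from $v=0$, to the measure

$$\Pi(dv)=\frac{\alpha\sin\pi a}{\pi}\,\big[q\,\mathbf 1_{v>0}+(1-q)\mathbf 1_{v<0}\big]\frac{dv}{|v|^{1+\alpha}} .$$

Karamata's theorem on truncated moments [14] gives, for $0\le\sigma<\alpha$,

$$\begin{gathered}\limsup\ell\langle v^2;|v|\le\eta\rangle=O(\eta^{2-\alpha}),\qquad \limsup\ell\langle|v|^\sigma;|v|>K\rangle=O(K^{\sigma-\alpha}),\\ \ell\langle v;|v|\le1\rangle\to b,\end{gathered}\tag{6}$$

where $b=0$ in the generic case. The shift does not spoil the first bound, because $\ell\bar\epsilon^{\,2}\to0$. Indeed, $\bar\epsilon=O(w^\sigma)$ for every $\sigma<\min(\alpha,1)$, and $\ell=O(w^{-\sigma'})$ for every $\sigma'>\alpha$.

Take a real solution, $B_n=A_n^*$, with $|A_0|=1$. Set $Y_n=\ln|A_n|^2$ and $\phi_n=2\arg A_n+2\kappa(n+1)$. With $W_v(\phi)=1-iv(1+e^{-i\phi})$, Eq. (3) becomes

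$$Y_n=Y_{n-1}+\ln|W_{v_n}(\phi_{n-1})|^2,\qquad \phi_n=\phi_{n-1}+2\arg W_{v_n}(\phi_{n-1})+2\kappa .$$

For each sample there is a phase $\chi$ such that

$$e^{Y_L}=x+\sqrt{x^2-1}\cos(\phi_0+\chi)=G^{-1}\big|1+\sqrt{1-G}\,e^{i(\phi_0+\chi)}\big|^2 .\tag{7}$$

An overline will denote the average over uniform $\phi_0$. Laplace's integral for the Legendre function $\mathsf P_\nu$ [15] and the Fourier series of the logarithm give

$$\overline{e^{\nu Y_L}}=\mathsf P_\nu(x),\qquad \overline{Y_L}=y,\qquad \overline{(Y_L-y)^2}=2\,\mathrm{Li}_2(1-G)\le\frac{\pi^2}{3}.\tag{8}$$

Jensen's inequality and the bound $|Y_L|\le\ln(4/G)$ then yield

$$G^{-\nu}\le\mathsf P_\nu(x)\le(4/G)^\nu\qquad(\nu\ge0).\tag{9}$$

On continuous $2\pi$-periodic functions, with the supremum norm, define

$$T_\nu f(\phi)=\langle F(v)\rangle,\qquad F(v)=|W_v(\phi)|^{2\nu}f\big(\phi+2\arg W_v(\phi)\big),$$

and $Rf(\phi)=f(\phi+2\kappa)$. By independence, $\langle e^{\nu Y_L}\rangle_\phi=[(T_\nu R)^L1](\phi)$, where the subscript indicates the value of $\phi_0$.

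**Lemma.** *For $|\mathrm{Re}\,\nu|<a$ and $f\in C^2$, the function $\ell(T_\nu-1)f$ converges uniformly to the continuous function*

$$\mathcal A_\nu f=bF'(0)+\int\big[F(v)-F(0)-vF'(0)\mathbf 1_{|v|\le1}\big]\Pi(dv).$$

*Also, $\|T_\nu\|\le1+C/\ell$ locally uniformly in $\nu$. The phase average of $\mathcal A_\nu1$ is independent of $q$ and $b$ and equals*

$$\lambda(\nu)=\frac{\Gamma(a-\nu)\,\Gamma(1+a+\nu)}{\Gamma(a)\,\Gamma(1+a)}\,\frac{\sin\pi\nu}{\pi}.\tag{10}$$

*Proof.* The matrix $1+vJ$ has unit determinant and norm at most $1+2|v|$, so $|W_v|^{\pm1}\le1+2|v|$. The bracket is therefore $O(v^2)$ for $|v|\le1$ and $O(|v|^{2|\mathrm{Re}\,\nu|})$ otherwise, uniformly in $\phi$. It is jointly continuous in $(v,\phi)$ for $|v|\ne1$. Uniform convergence now follows from (6). The norm bound follows from $\|T_\nu\|\le\|T_{\mathrm{Re}\,\nu}1\|$ and convexity in $\mathrm{Re}\,\nu$.

By (8) for a single site, $\overline{|W_v|^{2\nu}}=\mathsf P_\nu(1+2v^2)$. This is even in $v$, so $q$ and $b$ drop out:

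$$\overline{\mathcal A_\nu1}=\frac{a\sin\pi a}{\pi}\int_0^\infty[\mathsf P_\nu(1+2\rho)-1]\,\rho^{-1-a}d\rho .$$

For $-1<\nu<0$ and small $z>0$, the Mellin transform of $\mathsf P_\nu(1+2\rho)={}_2F_1(-\nu,1+\nu;1;-\rho)$ is [15]

$$\int_0^\infty\rho^{z-1}\mathsf P_\nu(1+2\rho)\,d\rho=\frac{\Gamma(z)\Gamma(-\nu-z)\Gamma(1+\nu-z)}{\Gamma(-\nu)\Gamma(1+\nu)\Gamma(1-z)} .$$

Continuation to $-1<z<0$ replaces $\mathsf P_\nu$ by $\mathsf P_\nu-1$. Setting $z=-a$, using the reflection formula, and continuing in $\nu$ gives (10). ∎

Note that $\lambda(0)=0$, $\lambda'(0)=1$, $\lambda''(0)=4/\alpha$, and $\lambda<0$ on $(-1,0)$. Up to normalization, $\lambda$ is the growth rate found by Texier [12]. Our first theorem shows that it governs the lattice model exactly at every finite $L/\ell$, provided that one averages Legendre functions instead of powers of $G$.

**Theorem 1.** *In a generic limit with $L/\ell\to s<\infty$,*

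$$\sup_\phi\big|\langle e^{\nu Y_L}\rangle_\phi-e^{s\lambda(\nu)}\big|\to0\tag{11}$$

*locally uniformly in $|\mathrm{Re}\,\nu|<a$. Consequently*

$$\langle\mathsf P_\nu(x)\rangle\to e^{s\lambda(\nu)},\qquad\langle-\ln G\rangle\to s,\qquad \mathrm{var}(\ln G)+2\langle\mathrm{Li}_2(1-G)\rangle\to\frac{4s}{\alpha}.$$

*Proof.* We build an approximate eigenfunction of $T_\nu R$, in the manner of the perturbed test function method [16]. Given $\eta>0$, choose a trigonometric polynomial $u=\sum_{j\ne0}u_je^{ij\phi}$ with $\|\mathcal A_\nu1-\lambda-u\|\le\eta$. Put

$$h=\sum_{j\neq0}\frac{u_j\,e^{ij\phi}}{\ell\,(1-e^{2ij\kappa})},\qquad\text{so that}\qquad Rh=h-u/\ell .$$

By (5), the finitely many coefficients of $h$ tend to zero. The Lemma then gives $(T_\nu-1)Rh=o(1/\ell)$, and hence

$$T_\nu R(1+h)=(1+\lambda/\ell)(1+h)+\Delta,\qquad\|\Delta\|\le[\eta+o(1)]/\ell .$$

Iterating $L$ times and using the norm bound,

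$$\big\|(T_\nu R)^L(1+h)-(1+\lambda/\ell)^L(1+h)\big\|\le(L/\ell)\,e^{CL/\ell}\,[\eta+o(1)].$$

Both $h$ and $(T_\nu R)^Lh$ tend to zero. Since $\eta$ is arbitrary, (11) holds for each $\nu$. The functions involved are analytic and locally uniformly bounded in $\nu$. The convergence is therefore locally uniform and extends to all $\nu$-derivatives. The remaining claims follow from (8). ∎

We now turn to the distribution itself. Define

$$\Omega(\tau)=-\lambda(-\tfrac12+i\tau)=\frac{1}{\Gamma(a)\Gamma(1+a)}\left|\frac{\Gamma(a+\frac12+i\tau)}{\Gamma(\frac12+i\tau)}\right|^2,$$

which grows like $\tau^\alpha$. For $s>0$ let

$$\boxed{\;P_s(G)=\frac{2}{G^2}\int_0^\infty \tau\tanh(\pi\tau)\;\mathsf P_{-\frac12+i\tau}\!\Big(\frac2G-1\Big)\,e^{-s\,\Omega(\tau)}\,d\tau\;}\tag{12}$$

**Theorem 2.** *$P_s$ is a probability density on $(0,1]$ with $\langle-\ln G\rangle=s$. In a generic limit, for every $s_0>0$,*

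$$\sup_{L\ge s_0\ell}\ \sup_{0<g\le1}\Big|\mathrm{Prob}(G\le g)-\int_0^gP_{\langle-\ln G\rangle}(G')\,dG'\Big|\to0,\tag{13}$$

*where $\langle-\ln G\rangle$ is the actual mean for the wire. Moreover, $\ell\langle-\ln G\rangle/L\to1$ uniformly in $L\ge s_0\ell$, so that $\xi\sim2\ell$.*

*Proof.* It suffices to treat sequences along which $L/\ell\to s\in[s_0,\infty]$.

*Finite $s$.* Since $\langle y\rangle$ is bounded, the laws of $x$ are tight. Let $\mu$ be a limit point. We have $|\mathsf P_\nu(x)|\le1$ for $-1\le\mathrm{Re}\,\nu\le0$, so Theorem 1 gives $\int\mathsf P_\nu\,d\mu=e^{s\lambda(\nu)}$ for $-a<\mathrm{Re}\,\nu\le0$. By analyticity this extends to $\nu=-\frac12+i\tau$.

We use the Mehler–Fock inversion theorem [15,17]. It states that if $\hat\mu(\tau)=\int\mathsf P_{-1/2+i\tau}\,d\mu$ is integrable against $\tau\tanh(\pi\tau)d\tau$, then the finite measure $\mu$ on $[1,\infty)$ has density

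$$\int_0^\infty\hat\mu(\tau)\,\mathsf P_{-1/2+i\tau}(x)\,\tau\tanh(\pi\tau)\,d\tau .$$

In the variable $G$ this is (12). Under this law $y$ has mean $s$, because (9) gives uniform integrability. The limit law is continuous, so the distribution functions converge uniformly. By Scheffé's lemma, $P_s$ is continuous in $s$ in total variation. This proves (13) along the sequence.

*Infinite $s$.* We show that both laws in (13) have the same Gaussian limit. The contraction argument is Le Page's (see Ref. [18]), and Theorem 1 makes it uniform in $w$.

Cut the wire into $N\to\infty$ blocks of $n=\lceil\ell\rceil$ sites and a shorter remainder. Let $\mathcal Kf(\phi)=\langle f(\phi_n)\rangle_\phi$ and $U(\phi)=\langle Y_n\rangle_\phi$. By Theorem 1, uniformly in $\phi$,

$$U\to1,\qquad\langle(Y_n-1)^2\rangle_\phi\to4/\alpha,\qquad\langle|Y_n|^3\rangle_\phi\le C.\tag{14}$$

Put $d(\phi,\phi')=|\sin\frac12(\phi-\phi')|$ and $\eta=a/2$. For two solutions in the same sample, conservation of the Wronskian reads

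$$d(\phi_n,\phi_n')=d(\phi_0,\phi_0')\,e^{-(Y_n+Y_n')/2}.$$

By the Cauchy–Schwarz inequality, $\mathcal K$ multiplies the $\eta$-Hölder seminorm for $d$ by at most $\sup_\phi\langle e^{-\eta Y_n}\rangle_\phi$. This tends to $e^{\lambda(-\eta)}$, so it is eventually below a fixed $\vartheta<1$.

The seminorm of $U$ is bounded uniformly in $w$. Indeed, if $G$ is the conductance of one block, (7) gives $|\partial_\phi Y_n|\le2/G$ and $|Y_n|\le\ln(4/G)$. Hence

$$|Y_n-Y_n'|\le C\,d(\phi_0,\phi_0')^\eta\,G^{-\eta}\ln(4/G),$$

and the factor involving $G$ has bounded mean by (9).

The oscillation of $\mathcal K^jU$ is therefore at most $\min(C\vartheta^j,\operatorname{osc}U)$. The ranges of these functions are nested, so they shrink to a constant $\gamma=1+o(1)$. The series $V=\sum_{j\ge0}(\mathcal K^jU-\gamma)$ solves $V-\mathcal KV=U-\gamma$. Since $\operatorname{osc}U\to0$, dominated convergence gives $\|V\|\to0$. Thus

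$$D_j=Y_{jn}-Y_{(j-1)n}-\gamma+V(\phi_{jn})-V(\phi_{(j-1)n})$$

are martingale differences. By (14), the conditional characteristic function of $D_j/\sqrt N$ at a fixed argument $z$ is $1-[2z^2/\alpha+o(1)]/N$, uniformly in the past. Therefore $N^{-1/2}\sum_jD_j$ tends to a centered Gaussian of variance $4/\alpha$.

Take $\phi_0$ uniform. By (8) and the norm bound for the remainder, $y-N\gamma-\sum_jD_j$ has bounded mean absolute value. It follows that $\langle y\rangle=N\gamma+O(1)\sim L/\ell$, and that $(y-\langle y\rangle)/\sqrt{4\langle y\rangle/\alpha}$ is asymptotically standard normal.

Under $P_s$, the variable $Y$ defined by (7) has characteristic function $e^{s\lambda(iz)}$, and $Y-y$ has variance at most $\pi^2/3$. So $(y-s)/\sqrt{4s/\alpha}$ also tends to the standard normal law as $s\to\infty$. This proves (13). ∎

Theorem 2 establishes the universality observed in Ref. [4] and identifies the universal function. Weak disorder is needed for such a statement, since for $L=1$ the law of $G$ determines the whole law of $|\epsilon|$. The value $\xi\sim2\ell$ is the lattice counterpart of the perturbative formula of Ref. [11].

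For Lloyd's model the exponent is elementary:

$$\Omega(\tau)=\frac2\pi\,\tau\coth\pi\tau\qquad(\alpha=1).$$

As $\alpha\to2$ we have $\Omega\to\frac14+\tau^2$, and (12) becomes the classical law [6]. Averages follow from the same transform. For instance, Mehler's integral for $1/(1+x)$ [15] gives

$$\langle G\rangle=2\pi\int_0^\infty\frac{\tau\tanh\pi\tau}{\cosh\pi\tau}\,e^{-s\Omega(\tau)}d\tau .$$

Next we consider bimodality. Theorem 4 below shows that $P_s(G)$ diverges as $G\to0$, so the insulating peak is always present. The ballistic peak has a sharp threshold.

**Theorem 3.** *The equation*

$$\int_0^\infty\tau\tanh(\pi\tau)\,\big(\tau^2-\tfrac74\big)\,e^{-s\Omega(\tau)}d\tau=0\tag{15}$$

*has a unique positive root $s_c(\alpha)$. The point $G=1$ is a strict local maximum of $P_s$ for $s<s_c$, and a strict local minimum for $s>s_c$. For Lloyd's model, $s_c>\pi\sqrt{6/7}>2.9$.*

*Proof.* We have $\mathsf P_\nu(1)=1$ and $\mathsf P_\nu'(1)=\nu(\nu+1)/2$. Differentiating (12) shows that $P_s'(1)$ is twice the left side of (15).

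The product formula for $\Gamma$ gives

$$\frac{\Omega(\tau)}{\Omega(0)}=\prod_{j\ge0}\frac{1+\tau^2/(j+\frac12)^2}{1+\tau^2/(j+a+\frac12)^2},$$

so $\Omega$ is strictly increasing. Let $\tau_0^2=7/4$. For each $\tau\ne\tau_0$, the quantity $(\tau^2-\tau_0^2)e^{-s[\Omega(\tau)-\Omega(\tau_0)]}$ is strictly decreasing in $s$. By monotone convergence, $e^{s\Omega(\tau_0)}P_s'(1)$ decreases from $+\infty$ to $-\infty$, and it is continuous. This proves the first two claims.

For $\alpha=1$, the weight $\tau\tanh(\pi\tau)e^{-s\Omega}$ is $\tau e^{-2s\tau/\pi}$ times a strictly increasing function. The mean of $\tau^2$ under this weight therefore exceeds $6(\pi/2s)^2$. This number is at least $7/4$ when $s\le\pi\sqrt{6/7}$. ∎

We now examine small conductances. Near its first pole, (10) reads $\lambda(a-\delta)=r/\delta+r'+O(\delta)$, where

$$r=\frac{a\sin\pi a}{\pi}\,\frac{\Gamma(1+\alpha)}{\Gamma(1+a)^2},\qquad r'=-r\Big[\gamma_E+\frac{\Gamma'(1+\alpha)}{\Gamma(1+\alpha)}+\pi\cot\pi a\Big]$$

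and $\gamma_E$ is Euler's constant. For Lloyd's model, $r=-r'=2/\pi^2$.

**Theorem 4.** *Fix $s>0$. As $y=-\ln G\to\infty$, the density $P(\ln G)=GP_s(G)$ satisfies*

$$P(\ln G)=\frac{\Gamma(1+a)^2\,e^{r's}\,(rs)^{1/4}}{2\sqrt\pi\,\Gamma(1+\alpha)}\;G^{\alpha/2}\,\frac{e^{2\sqrt{rsy}}}{y^{3/4}}\,\big[1+O(y^{-1/2})\big].\tag{16}$$

*Its local exponent is*

$$\beta(y)\equiv\frac{d\ln P(\ln G)}{d\ln G}=\frac\alpha2-\sqrt{\frac{rs}{y}}+O(1/y).\tag{17}$$

*Proof.* We use two identities for the Legendre function of the second kind [15]:

$$\pi\cot(\pi\nu)\,\mathsf P_\nu=\mathsf Q_\nu-\mathsf Q_{-1-\nu},\qquad \mathsf Q_\nu(x)=\frac{G^{1+\nu}}2\int_0^1\frac{[z(1-z)]^\nu\,dz}{(1-Gz)^{1+\nu}} .$$

They turn (12) into

$$P(\ln G)=\int_{-\frac12-i\infty}^{-\frac12+i\infty}\frac{d\nu}{2\pi i}\,e^{-\nu y+s\lambda(\nu)}\,\mathcal C(\nu,G),\qquad \mathcal C=(2\nu+1)\int_0^1\frac{[z(1-z)]^\nu\,dz}{(1-Gz)^{1+\nu}} .$$

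For $G\le\frac12$ and $-\frac12\le\mathrm{Re}\,\nu\le a+\frac12$, the function $\mathcal C$ is analytic and $O(1+|\nu|)$. In this strip, Stirling's formula gives $\lambda(\nu)\sim-|\mathrm{Im}\,\nu|^\alpha/[\Gamma(a)\Gamma(1+a)]$ uniformly as $|\mathrm{Im}\,\nu|\to\infty$.

We may therefore move the contour to $\mathrm{Re}\,\nu=a+\frac12$, where the integral is $O(G^{a+1/2})$. The only singularity crossed is the essential singularity at $\nu=a$. It contributes

$$G^a\oint\frac{d\delta}{2\pi i}\,e^{y\delta+rs/\delta}\,h(\delta,G),\qquad h=e^{s[\lambda(a-\delta)-r/\delta]}\,\mathcal C(a-\delta,G).$$

Here $h=h_0+O(\delta)+O(G)$, with $h_0=e^{r's}\Gamma(1+a)^2/\Gamma(1+\alpha)$.

Take the circle $\delta=\delta_0e^{i\theta}$ with $\delta_0=\sqrt{rs/y}$. On it the exponential equals $e^{2\sqrt{rsy}\cos\theta}$. In terms of modified Bessel functions, the loop integral is

$$h_0\,\delta_0\,I_1(2\sqrt{rsy})+O\big(\delta_0^2\,I_0(2\sqrt{rsy})\big).$$

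The expansion $I_j(z)=e^z(2\pi z)^{-1/2}[1+O(1/z)]$ gives (16).

Applying $-d/dy$ to the contour integral inserts the factor $\nu=a-\delta$, up to a term of relative order $G$. The part containing $\delta$ gives $-G^ah_0\delta_0^2I_2(2\sqrt{rsy})[1+O(\delta_0)]$, and (17) follows. ∎

The leading power in (16) is the one predicted in Refs. [12,13], but $P(\ln G)/G^{\alpha/2}$ grows faster than every power of $|\ln G|$. In the large-deviation regime $y\gg s\gg1$, the factor $e^{2\sqrt{rsy}}$ can also be read from the Legendre transform of their growth rate. Equation (16) holds at each fixed $s$ and includes the prefactor.

Equation (17) reconciles the exponent $\alpha/2$ with the fits of Ref. [4]. Far in the tail, the local slope lies below $\alpha/2$, and the deficit shrinks as $\langle-\ln G\rangle$ decreases. Both features were reported there.

The exponent $\alpha/2$ does not rely on weak disorder, although the form of the correction does.

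**Proposition.** *Fix $L$, $w$, and $k$, and suppose that $\mathrm{Prob}(|\epsilon|>z)\sim cz^{-\alpha}$. As $g\to0$,*

$$\mathrm{Prob}(G<g)\sim\frac{c^L}{(2\sin k)^\alpha}\,\frac{(a|\ln g|)^{L-1}}{(L-1)!}\;g^{\alpha/2}.$$

*Proof.* The case $L=1$ is immediate, so let $L\ge2$. A product of $L$ independent, identically distributed nonnegative variables with tail $\sim cz^{-\alpha}$ has tail $\sim c^Lz^{-\alpha}(\alpha\ln z)^{L-1}/(L-1)!$ [19].

By (3), $M_{11}$ is affine in each $\epsilon_n$, and the coefficient of $\epsilon_1\cdots\epsilon_L$ has modulus $1/(2\sin k)$. If all $|\epsilon_n|>K$, then $2\sin k\,|M_{11}|=[1+O(1/K)]\prod|\epsilon_n|$.

In every sample, $|M_{11}|$ and $\prod|\epsilon_n|$ are at most $C\prod(1+|\epsilon_n|)$. Samples with some $|\epsilon_n|\le K$ thus contribute only $O(z^{-\alpha}\ln^{L-2}z)$ to either tail. Let $z=g^{-1/2}\to\infty$ and then $K\to\infty$. ∎

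Finally, we treat the resonant limits, with $k=\pi p/m$. The band center is the case $m=2$. Put $\theta_j=2\pi j/m$ and

$$r_m=\frac{a\sin\pi a}{\pi}\,\frac1m\sum_{j=0}^{m-1}\Big|2\sin\frac{\theta_j}2\Big|^\alpha .$$

**Theorem 5.** *Consider a resonant limit with $L/\ell\to t\in(0,\infty)$.*

*(a) The law of $G$ converges to a limit that depends only on $\alpha,q,b,m$, and $t$. The mean $\langle-\ln G\rangle$ converges to a continuous, strictly increasing function $s(t)$, so it can replace $t$ as a parameter.*

*(b) For all $q$ and $b$, the limit law satisfies*

$$\ln\mathrm{Prob}(-\ln G>y)=-\frac\alpha2\,y+[2+o(1)]\sqrt{r_mty}\qquad(y\to\infty).\tag{18}$$

*(c) For every $m$, the limit differs from $P_{s(t)}$ when $t$ is small enough. For $\alpha=1$ and $q=\frac12$, we have $s(t)=t$, and it differs for every $t$.*

*Proof of (a).* Group the $v_n$ according to the value $\theta_j$ of $2kn$ modulo $2\pi$. By (6), the $m$ partial sums up to site $\lfloor t\ell\rfloor$ converge, as processes in $t$, to independent Lévy processes $Z_j$ with jump measure $\Pi/m$ and drift $b/m$.

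We apply Theorem 5.4 of Kurtz and Protter [20]. For linear stochastic equations, it gives convergence in law of the solutions under two conditions. The driving processes must converge in law. Once their jumps larger than 1 are removed, they must also split into martingales of bounded variance and drifts of bounded variation, uniformly along the sequence. Equation (6) supplies these bounds. Hence $M$ converges to the solution of

$$dM_t=\sum_jJ(\theta_j)\,M_{t-}\,dZ_j(t),\qquad M_0=1 .$$

The means converge by (9) and the norm bound of the Lemma.

For this process let $Y_t=\ln|A_t|^2$ and $\phi_t=2\arg A_t$. If $f$ is smooth and $2\pi/m$-periodic, Itô's formula gives, for $0\le\nu<a$,

$$\frac{d}{dt}\langle e^{\nu Y_t}f(\phi_t)\rangle=\langle e^{\nu Y_t}\mathcal B_\nu f(\phi_t)\rangle,\qquad\mathcal B_\nu f(\phi)=\frac1m\sum_j\mathcal A_\nu f(\phi+\theta_j).\tag{19}$$

The required uniform integrability holds because, for $\nu<\nu'<a$ and large $C$, the process $e^{\nu'Y_t-Ct}$ is a supermartingale.

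Take $f=1$ and $\phi_0$ uniform, and differentiate at $\nu=0$. The terms linear in $v$ cancel in the sum over $j$. Writing $W_v=(1-iv)(1-\zeta)$ with $\zeta=ive^{-i\phi}/(1-iv)$, we obtain

$$s(t)=\int_0^t\langle\mathcal D(\phi_u)\rangle du,\qquad\mathcal D(\phi)=\int\Big[\ln(1+v^2)+\frac2m\ln|1-\zeta^m|\Big]\Pi(dv).\tag{20}$$

For $m\ge2$,

$$|1-\zeta^m|^{2/m}\ge(1-|\zeta|^m)^{2/m}\ge1-|\zeta|^2=(1+v^2)^{-1},$$

and the first inequality is strict for almost every $v$. So the continuous function $\mathcal D$ is positive, and $s$ is strictly increasing.

*Proof of (b).* Let $\delta=a-\nu\downarrow0$. The drift and any bounded range $|v|\le K$ contribute $O(1)$ to $\mathcal A_\nu f$.

As $|v|\to\infty$, we have $|W_v/v|\to|2\cos(\phi/2)|$ uniformly. The outgoing phase $\phi+2\arg W_v$ tends to $\pi$, uniformly where this cosine is bounded away from zero. Also, $\delta\int_{|v|>K}|v|^{2\nu}\Pi(dv)\to(a/\pi)\sin\pi a$. Therefore, uniformly in $\phi$,

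$$\delta\,\mathcal B_\nu f(\phi)\to\frac{a\sin\pi a}{\pi}f(\pi)\,S(\phi),\qquad S(\phi)=\frac1m\sum_j\Big|2\cos\frac{\phi+\theta_j}2\Big|^\alpha>0 .$$

Choose a smooth $2\pi/m$-periodic $f$ with $|f/S-1|\le\eta$. For small $\delta$ we get $\mathcal B_\nu f=(r_m/\delta)[1+O(\eta)]f$. Let $G_t$ be the conductance of $M_t$ and $y_t=-\ln G_t$. Integrating (19), using (9), and letting $\eta\to0$ gives

$$\ln\langle e^{(a-\delta)y_t}\rangle\sim r_mt/\delta\qquad(\delta\downarrow0).\tag{21}$$

Markov's inequality with $\delta=\sqrt{r_mt/y}$ gives the upper bound in (18).

For the lower bound, fix $0<t'<t$. We claim that there is $c>0$ such that, whatever the phase at time $t'$,

$$\mathrm{Prob}(Y_t-Y_{t'}>z)\ge c\,e^{-az}\qquad(z\ge0).\tag{22}$$

With positive probability, $(t',t]$ contains exactly one jump with $|v|>1$, and the transfer matrices before and after it have norm at most some constant $K$. The size $v$ and the label $j$ of this jump are independent of each other and of those matrices. With probability at least $1/m$, the incoming phase $\phi$ satisfies $\cos^2\frac12(\phi+\theta_j)\ge\frac12$. In that case $|A_t/A_{t'}|\ge(\sqrt2|v|-1)/K^2$, and the power-law tail of $\Pi$ gives (22).

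Given $M_{t'}$, Eq. (7) lets us choose $\phi_0$ so that $Y_{t'}\ge y_{t'}$. Since $y_t\ge Y_t-\ln4$, Eq. (22) implies

$$\mathrm{Prob}(y_t>y)\ge c'e^{-ay}\,\mu[0,y],\qquad\mu(dz)=e^{az}\,\mathrm{Prob}(y_{t'}\in dz).$$

Kohlbecker's Tauberian theorem (Theorem 4.12.1 of Ref. [14]) states that $\ln\int e^{-\delta z}\mu(dz)\sim B/\delta$ as $\delta\downarrow0$ if and only if $\ln\mu[0,y]\sim2\sqrt{By}$ as $y\to\infty$. By (21) it applies with $B=r_mt'$. Letting $t'\uparrow t$ proves (18).

*Proof of (c).* The Fourier series of $|2\sin(\theta/2)|^\alpha$ converges absolutely, with coefficients

$$c_0=\frac{\Gamma(1+\alpha)}{\Gamma(1+a)^2},\qquad c_{\pm n}=c_0\prod_{j=0}^{n-1}\frac{j-a}{j+1+a}<0\quad(n\ge1).$$

Its average over the $\theta_j$ is $c_0+2\sum_{n\ge1}c_{nm}<c_0$. Hence $r_m<r$.

By Theorem 4, the law $P_{s(t)}$ obeys (18) with $r\,s(t)$ in place of $r_mt$. The function $\mathcal D$ has phase average $\lambda'(0)=1$, so (20) gives $s(t)/t\to1$ as $t\to0$. The two tails therefore differ for small $t$.

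For $\alpha=1$ and $q=\frac12$, we have $\Pi(dv)=dv/(2\pi v^2)$. The function $v^{-2}\ln(1-\zeta^m)$ is analytic for $\mathrm{Im}\,v\ge0$ and is $O(|v|^{-2}\ln|v|)$ at infinity there, so its integral vanishes. Thus $\mathcal D\equiv1$ and $s(t)=t$, and the tails differ for every $t$. ∎

Theorem 5 carries the cumulant anomalies of Ref. [10] over to the conductance distribution at finite length and to every $\alpha$. For Lloyd's model, $r_m=\cot(\pi/2m)/(\pi m)$. This equals $1/2\pi$ at the band center, compared with $r=2/\pi^2$ at generic energies.

We can now describe the band center, where the simulations of Ref. [4] were made. Karamata's theorem determines the type of limit in three cases:

- If $X$ is symmetric, the limit is resonant, with $q=\frac12$ and $b=0$.
- If $X\ge0$ and $\alpha<1$, it is resonant, with $q=1$ and $b=\alpha\sin(\pi a)/[\pi(1-\alpha)]$.
- If $X\ge0$ and $\alpha\ge1$, then $\ell\bar\epsilon\to\infty$. The mean potential detunes the resonance, and (12) applies.

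Within each case, $\alpha$ and $\langle-\ln G\rangle$ fix the limit law. The two densities compared in Ref. [4] are both normalized on the positive half-line, so at weak disorder they give the same $P(G)$. These two parameters do not suffice across energies, as Theorem 5(c) shows.

## III. Conclusions

We have obtained the conductance distribution of the generalized Lloyd model at weak disorder. In a generic limit it is the integral (12), which depends only on $\alpha$ and $\langle-\ln G\rangle$. It applies to all disorder satisfying (2), uniformly from nearly ballistic to arbitrarily long wires. Its ballistic peak disappears at the root of (15). Its tail is $G^{\alpha/2}$ times the unbounded factor in (16), which explains why fitted exponents fall below $\alpha/2$.

In resonant limits, the law still forgets all details of the disorder apart from $\alpha$, $q$, and $b$, but its tail records the order $m$ of the resonance. We have characterized these laws by a stochastic equation and do not have a closed form for them. The band edges and wires with several channels remain open.
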